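\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Kissing numbers of typical convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a densest lattice packing of a convex body in $\R^d$, each body touches at
least $d(d+1)$ others, by a theorem of Swinnerton-Dyer. Gruber proved in 1986
that for a typical body, in the sense of Baire category, it touches at most
$2d^2$. We determine the typical behavior in every dimension. Outside the
plane, there is no single typical value: every even number from $d(d+1)$ to
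$2\min(d^2,2^d-1)$ is the kissing number of all the densest lattice packings of
an open set of convex bodies, while all other values are confined to a nowhere
dense set. In particular, for $d \ge 5$ neither of the two classical bounds can
be improved for typical bodies. We also determine which values occur on open
sets arbitrarily close to the ball, in up to eight dimensions and in
twenty-four.
\end{abstract}

\section{Introduction}

A dense packing must have enough contacts to hold itself in place. When the
particles have a special shape, it can have far more than that: each ball in
the Leech lattice packing has $196560$ neighbors, although a lattice in
$\R^{24}$ has only $576$ degrees of freedom. Such coincidences disappear when
the shape is perturbed, and one might hope that counting constraints would then
predict the number of contacts exactly. In this paper, we find all the contact
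numbers that survive perturbation in densest lattice packings.

A \emph{convex body} is a compact, convex subset of $\R^d$ with nonempty
interior; we assume throughout that $d \ge 2$. A lattice $L$ gives a
\emph{packing} of a convex body $K$ if the translates $K+x$ with $x \in L$ have
disjoint interiors, and the packing is \emph{densest} if the determinant of $L$
is as small as possible. Its \emph{kissing number} is the number of other
translates that touch $K$, which is always even. We give the set of convex
bodies the Hausdorff metric, and say that a \emph{typical} body has a property
if the exceptions form a countable union of nowhere dense sets.

Swinnerton-Dyer~\cite{SD} proved that every densest lattice packing has kissing
number at least $d(d+1)$. Minkowski's upper bounds are $3^d-1$ for arbitrary
bodies and $2(2^d-1)$ for strictly convex ones (see Gruber and
Lekkerkerker~\cite{GL}). For typical bodies, Gruber~\cite{G86} reduced the upper
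bound all the way to $2d^2$. That left a gap of a factor of about two, and the
problem of finding the true value. See Gruber~\cite{G11} for a survey of these
estimates.

Each end of the gap has a parameter count in its favor. A lattice in $\R^d$
depends on $d^2$ parameters, and each pair of opposite contacts imposes one
inequality. If the optimum behaved like that of a generic linear program, then
$d^2$ of the inequalities would be tight, and the kissing number would be
$2d^2$. On the other hand, rotating a lattice does not change its determinant,
and only $d(d+1)/2$ parameters remain if we ignore rotations. That count
suggests a kissing number of $d(d+1)$.

Neither prediction is correct in general. Call an integer $m$ \emph{robust} in
dimension $d$ if there is a nonempty open set of convex bodies in $\R^d$ all of
whose densest lattice packings have kissing number $m$. No statement about
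typical bodies can rule out a robust value.

\begin{theorem} \label{theorem:main}
An integer $m$ is robust in dimension $d$ if and only if $m$ is even and
\[
d(d+1) \le m \le 2\min(d^2,\,2^d-1).
\]
The convex bodies that have a densest lattice packing with any other kissing
number form a nowhere dense set. Both assertions remain true in the space of
bodies that are symmetric about the origin.
\end{theorem}

Note that $\min(d^2,2^d-1)=d^2$ for $d \ge 5$. Because our examples fill open
sets in the Hausdorff metric, they include polytopes as well as smooth bodies
of positive curvature. Thus, they are not an artifact of the irregular
boundaries of typical convex bodies.

The bodies used to prove Theorem~\ref{theorem:main} nearly tile space, but the
same phenomenon occurs for bodies that are nearly round. We say $m$ is
\emph{robust at} $K$ if every neighborhood of $K$ contains a nonempty open set
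as in the definition above.

\begin{theorem} \label{theorem:ball}
In every dimension, $d(d+1)$ is robust at the ball. If $d \le 8$ or $d=24$, and
$\kappa_d$ is the kissing number of the densest lattice packing of balls, then
$m$ is robust at the ball if and only if $m$ is even and
$d(d+1) \le m \le \min(2d^2,\kappa_d)$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
Dimension & Robust & Robust at the ball & $\kappa_d$\\ \hline
$2$ & $6$ & $6$ & $6$\\
$3$ & $12$--$14$ & $12$ & $12$\\
$4$ & $20$--$30$ & $20$--$24$ & $24$\\
$5$ & $30$--$50$ & $30$--$40$ & $40$\\
$6$ & $42$--$72$ & $42$--$72$ & $72$\\
$7$ & $56$--$98$ & $56$--$98$ & $126$\\
$8$ & $72$--$128$ & $72$--$128$ & $240$\\
$24$ & $600$--$1152$ & $600$--$1152$ & $196560$
\end{tabular}
\caption{Robust kissing numbers. Each range stands for the even numbers in it.}
\label{table:values}
\end{table}

Table~\ref{table:values} shows the resulting values. To obtain them, we start
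with a densest packing that has many contacts, and we select a subset of the
contacts that is still large enough to jam the lattice. We tilt the boundary of
the body at these points so that the constraints become independent and every
one of them carries a load, and then we shave off the other contacts. When
fewer than $d^2$ pairs remain, the lattice is not jammed to first order.
However, the remaining motions are close to infinitesimal rotations, and they
increase the determinant to second order.

The first-order theory goes back to Minkowski~\cite{M} in three dimensions (see
also Betke and Henk~\cite{BH}) and to Voronoi~\cite{V} for balls, and
Gruber~\cite{G14} developed Voronoi's approach for smooth convex bodies. The
second-order effect is analogous to prestress stability in the sense of
Connelly and Whiteley~\cite{CW}, which Donev, Connelly, Stillinger and
Torquato~\cite{DCST} used to explain why jammed packings of ellipsoids can have
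fewer contacts than degrees of freedom.

\section{Critical lattices} \label{section:critical}

It is convenient to replace $K$ with its difference body $D=K-K$, which is
symmetric about the origin and depends continuously on $K$. Every symmetric
body $D$ arises in this way, from $K=D/2$. A lattice is \emph{admissible} for
$D$ if it has no nonzero point in the interior of $D$, and it is
\emph{critical} if in addition its determinant has the least possible value
$\Delta(D)$. The densest lattice packings of $K$ come from the critical
lattices $L$ of $D$, and the kissing number is $|L \cap \partial D|$. Thus, to
prove that $m$ is robust, with or without symmetry, it suffices to find an open
set of symmetric bodies $D$ whose critical lattices all have exactly $m$ points
on $\partial D$.

Mahler's selection theorem says that a sequence of lattices with bounded
determinants, and with no nonzero points in a fixed neighborhood of the origin,
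has a convergent subsequence (see~\cite{GL}). It implies that critical lattices
exist, and it has the following standard consequence.

\begin{lemma} \label{lemma:compact}
Let $D_j \to D$ be symmetric convex bodies, and let $L_j$ be a critical lattice
of $D_j$. After passing to a subsequence, we have $L_j=(I+A_j)L$, where $L$ is
a critical lattice of $D$ and $A_j \to 0$, and
\[
L_j \cap \partial D_j \subseteq (I+A_j)(L \cap \partial D).
\]
\end{lemma}

\begin{proof}
For each $\eps>0$, we eventually have
$(1-\eps)D \subseteq D_j \subseteq (1+\eps)D$, and hence
$\Delta(D_j) \to \Delta(D)$. By Mahler's theorem, we can assume that
$L_j=(I+A_j)L$ with $A_j \to 0$, and $L$ then has determinant $\Delta(D)$. If a
nonzero point $v \in L$ were interior to $D$, then $(I+A_j)v$ would be interior
to $D_j$ for large $j$. Thus, $L$ is critical. Finally, only finitely many
$v \in L$ can ever satisfy $(I+A_j)v \in D_j$, and those outside $D$ can do so
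for only finitely many $j$.
\end{proof}

We will use the lower bound mentioned in the introduction in the following
form.

\begin{theorem}[Swinnerton-Dyer~\cite{SD}] \label{theorem:SD}
Every critical lattice of a symmetric convex body in $\R^d$ has at least
$d(d+1)$ points on the boundary of the body.
\end{theorem}

The upper bound combines those of Gruber and Minkowski. We include a proof, so
as to have precisely the statement we need.

\begin{proposition} \label{prop:upper}
The convex bodies whose densest lattice packings all have kissing number at
most $2\min(d^2,2^d-1)$ form a dense open set. The same holds among symmetric
bodies.
\end{proposition}

\begin{proof}
The set is open by Lemma~\ref{lemma:compact}. Smooth bodies of positive
curvature are dense in both spaces (see Schneider~\cite[Section~3.4]{S}), so it
suffices to approximate such a body $K$. Let $h$ be its support function on the
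unit sphere, and let $p_1,\dots,p_J$ be a basis for the homogeneous polynomials
of degree $2d^2$. For $t$ near $0$ in $\R^J$, the function $h+\sum_j t_jp_j$ is
the support function of a smooth body $K_t$ of positive curvature, which is
symmetric if $K$ is. The body $D_t=K_t-K_t$ is also smooth with positive
curvature, and its support function is
\[
H_t(u)=h(u)+h(-u)+2\sum_j t_jp_j(u).
\]
The norm with unit ball $D_t$ is
$\gamma_t(x)=\max_{|u|=1} \langle u,x \rangle/H_t(u)$, and it is a smooth
function of $(t,x)$ for $x \ne 0$ by the implicit function theorem. When
$x \in \partial D_t$, the maximum occurs at the outer unit normal $u$ at $x$,
and so
\[
\frac{\partial \gamma_t(x)}{\partial t_j}=-\frac{2p_j(u)}{H_t(u)}.
\]

Fix $d^2+1$ nonzero vectors $z_i \in \Z^d$, no two equal or opposite, and
consider the equations $\gamma_t(Bz_i)=1$ in $t$ and an invertible matrix $B$.
At a solution, the normals $u_i$ at the points $Bz_i$ are pairwise nonparallel,
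because $D_t$ is strictly convex. The polynomial
$\prod_{\ell \ne i} \big(|x|^2-\langle x,u_\ell \rangle^2\big)$ has degree
$2d^2$ and vanishes at all these normals except $u_i$. Therefore the equations
have independent differentials, and their solutions form a manifold of
dimension $J+d^2-(d^2+1)=J-1$. Its projection to $\R^J$ has measure zero, and
there are only countably many choices of the vectors $z_i$. Thus, for almost
all small $t$, no lattice has more than $2d^2$ points on $\partial D_t$.

Now let $L$ be admissible for $D_t$. No point of $2L$ lies on $\partial D_t$,
and if $v,w \in L \cap \partial D_t$ were congruent modulo $2L$ with
$v \ne \pm w$, then $(v+w)/2$ would be a nonzero lattice point in the interior
of $D_t$. Hence $|L \cap \partial D_t| \le 2(2^d-1)$ as well.
\end{proof}

Theorem~\ref{theorem:SD} and Proposition~\ref{prop:upper} show that the values
not listed in Theorem~\ref{theorem:main} occur only on a nowhere dense set. It
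remains to realize the listed values.

\section{Stresses and jamming} \label{section:stress}

From now on, $V$ will denote a finite set of nonzero vectors, no two of them
opposite. We say a symmetric body $D$ \emph{has contact set} $V$ if every
critical lattice of $D$ meets $\partial D$ in exactly $V \cup (-V)$. It is
\emph{flat at $v$ with normal $n_v$} if it coincides with the half-space
$\{x : \langle n_v,x \rangle \le \langle n_v,v \rangle\}$ in a neighborhood of
$v$. We do not require $n_v$ to be a unit vector.

We equip the $d \times d$ matrices with the inner product
$\langle A,B \rangle=\tr(A^{T}B)$ and the corresponding norm $\|\cdot\|$. If $D$
is flat at $v$ and $A$ is small, then $(I+A)v$ avoids the interior of $D$ if
and only if the linear function
\[
g_v(A)=\langle n_v,Av \rangle=\langle n_vv^{T},A \rangle
\]
is nonnegative. A \emph{positive stress} is a collection of numbers
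$\omega_v>0$ such that
\[
\sum_{v \in V} \omega_v\, n_vv^{T}=I,
\]
or equivalently $\sum_v \omega_v g_v(A)=\tr A$ for all $A$. It certifies that
no motion allowed by the contacts can decrease the determinant to first order.

Our first lemma says that independent contacts under stress cannot be broken by
perturbing the body. No control over the curvature of the perturbed body is
needed.

\begin{lemma} \label{lemma:persist}
Suppose $D$ has contact set $V$ and is flat at each $v \in V$ with normal
$n_v$. If the matrices $n_vv^{T}$ are linearly independent and have a positive
stress, then for every symmetric convex body sufficiently close to $D$, each
critical lattice has exactly $2|V|$ points on the boundary.
\end{lemma}

\begin{proof}
Otherwise, there are bodies $D_j \to D$ with critical lattices $L_j$ such that
$|L_j \cap \partial D_j| \ne 2|V|$. Apply Lemma~\ref{lemma:compact}, and write
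$v_j=(I+A_j)v$ for $v \in V$. After passing to a further subsequence, there is
a proper subset $V' \subset V$ such that
$L_j \cap \partial D_j=\{\pm v_j : v \in V'\}$ for all $j$.

Choose $w \in V \setminus V'$. By linear independence, there is a matrix $B$
with $g_v(B)=1$ for all $v \ne w$ and with $g_w(B)$ so negative that
\[
\tr B=\sum_{v \in V} \omega_vg_v(B)<0.
\]
Given $v \in V'$, let $u_j$ be an outer unit normal to a supporting hyperplane
of $D_j$ at $v_j$. Every limit point of this sequence is an outer normal to $D$
at $v$, so $u_j \to n_v/|n_v|$. Hence $\langle u_j,Bv_j \rangle>0$ for large
$j$, and then $\pm(I+tB)v_j \notin D_j$ for all $t>0$.

Fix $j$ large enough for this to hold for all $v \in V'$. The other nonzero
points of $L_j$ lie outside $(1+\sigma)D_j$ for some $\sigma>0$. Thus,
$(I+tB)L_j$ is admissible for $D_j$ when $t>0$ is small. However,
$\det(I+tB)=1+t\tr B+O(t^2)<1$, which contradicts the criticality of $L_j$.
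\end{proof}

To apply this lemma we must know the critical lattices, and a stress alone does
not even guarantee local optimality. Following the terminology for sphere
packings, we call $V$ \emph{perfect} if the matrices $vv^{T}$ span the space of
symmetric matrices, and \emph{eutactic} if $I$ is a linear combination of them
with positive coefficients. The next lemma is a version of Voronoi's criterion
for local optimality that tolerates small errors in the normals and the stress.
It will be important that $\eps$ does not depend on $c$.

\begin{lemma} \label{lemma:second}
For each perfect set $V$, there exists $\eps>0$ with the following property:
for every $c>0$, there exists $\delta>0$ such that if
\[
|n_v-v| \le \eps \quad\text{and}\quad \omega_v \ge c
\quad\text{for all } v \in V,
\qquad\text{and}\qquad
\bigg\|\sum_{v \in V} \omega_v\,n_vv^{T}-I\bigg\| \le c\eps,
\]
then $\det(I+A)>1$ for every matrix $A$ satisfying $0<\|A\|<\delta$,
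$\tr A \ge 0$ and $g_v(A) \ge 0$ for all $v \in V$.
\end{lemma}

\begin{proof}
Because $V$ is perfect, there is a constant $C$ such that
$\|S\| \le C\sum_v |\langle v,Sv \rangle|$ for all symmetric matrices $S$.
Choose $\eps$ so that $C\eps\big(1+\sum_v |v|\big) \le 1/4$, and let
$\delta=\min\big(1/4,\,c/(4C)\big)$.

Let $S$ be the symmetric part of $A$. Then
$\langle v,Sv \rangle=g_v(A)+\langle v-n_v,Av \rangle$, and hence
\[
|\langle v,Sv \rangle| \le g_v(A)+\eps|v|\,\|A\|.
\]
Furthermore,
$c\sum_v g_v(A) \le \sum_v \omega_vg_v(A) \le \tr A+c\eps\|A\|$. Combining
these inequalities yields
\begin{equation} \label{eq:symmetric}
\|S\| \le \frac{C}{c}\tr A+\frac{\|A\|}{4}.
\end{equation}
Since $\tr(A^2)=2\|S\|^2-\|A\|^2$ and $|\tr(A^k)| \le \|A\|^k$ for $k \ge 2$,
the power series for the logarithm shows that
\[
\log\det(I+A) \ge \tr A+\frac{\|A\|^2}{2}-\|S\|^2-\|A\|^3.
\]
If $\|S\| \le \|A\|/2$, then the right side is at least
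$\|A\|^2/4-\|A\|^3>0$. If not, then $\tr A \ge c\|A\|/(4C)$ by
\eqref{eq:symmetric}, and the right side is at least
$c\|A\|/(4C)-\|A\|^2>0$.
\end{proof}

For a ball, the conclusion would fail, because one could rotate the lattice.
Here a rotation would carry the contact points into the interior of the body,
since the boundary is flat.

\section{Removing contacts} \label{section:remove}

Call $V$ \emph{free} if there are vectors $n_v$ for which the matrices
$n_vv^{T}$ are linearly independent, and let $\rho(V)$ be the size of the
largest free subset of $V$. Taking $n_v=v$ shows that $\rho(V) \ge d(d+1)/2$
when $V$ is perfect. We will need the following estimate to go further.

\begin{lemma} \label{lemma:rank}
We have
\[
\rho(V) \ge \min_U \big(|V \setminus U|+d\dim U\big),
\]
where $U$ ranges over the linear subspaces of $\R^d$.
\end{lemma}

\begin{proof}
By the matroid union theorem of Edmonds and Nash-Williams (see
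Schrijver~\cite[Chapter~42]{Sch}), the right side is the greatest size of a
disjoint union $V_1 \cup \dots \cup V_d$ of linearly independent subsets of
$V$. Such a union is free: for $v \in V_i$, let $n_v$ be the $i$th standard
basis vector, so that $n_vv^{T}$ has $v^{T}$ as its $i$th row and vanishes
elsewhere.
\end{proof}

\begin{lemma} \label{lemma:tilt}
Let $V_0$ be perfect and eutactic, and suppose
$d(d+1)/2 \le k \le \rho(V_0)$. Then $V_0$ has a perfect subset $V$ of size $k$
with the following property: there are vectors $n_v$, arbitrarily close to $v$
for each $v \in V$, such that the matrices $n_vv^{T}$ are linearly independent
and have a positive stress.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $I$ is a nonnegative combination of linearly
independent matrices $vv^{T}$ with $v \in V_0$. Extend them to a basis
$\{vv^{T} : v \in P\}$ of the symmetric matrices, with $P \subseteq V_0$. Then
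$P$ is perfect and free, and $I=\sum_{v \in P} \mu_v\,vv^{T}$ with
$\mu_v \ge 0$.

For each free set, the choices of vectors $n_v$ that fail to give independent
matrices form a proper algebraic subset. We can therefore make one choice on
$V_0$ that works for all its free subsets simultaneously. The resulting
matrices span a space of dimension $\rho(V_0)$, so $P$ extends to a free set
$V \subseteq V_0$ of size $k$. Set $\mu_v=0$ for $v \in V \setminus P$.

Given $\theta>0$, choose vectors $m_v$ with $|m_v-v|<\theta$ such that the
matrices $m_vv^{T}$ for $v \in V$ are independent, and let
\[
\omega_v=\mu_v+\theta
\qquad\text{and}\qquad
T=\sum_{v \in V} \omega_v\,m_vv^{T}.
\]
Then $T \to I$ as $\theta \to 0$. Thus, the vectors $n_v=T^{-1}m_v$ tend to
$v$, the matrices $n_vv^{T}$ are independent, and
$\sum_v \omega_v\,n_vv^{T}=I$.
\end{proof}

We can now carry out the construction described in the introduction.

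\begin{proposition} \label{prop:remove}
Suppose $D_0$ has a perfect and eutactic contact set $V_0$, and is flat at each
$v \in V_0$ with normal $v$. If $d(d+1)/2 \le k \le \rho(V_0)$, then $2k$ is
robust at $D_0/2$, both among all convex bodies and among symmetric ones.
\end{proposition}

\begin{proof}
Let $V$ be as in Lemma~\ref{lemma:tilt}. It suffices to find bodies arbitrarily
close to $D_0$ that have contact set $V$ and satisfy the hypotheses of
Lemma~\ref{lemma:persist}.

Let $\sL$ be the set of critical lattices of $D_0$. It is finite, because all
its members contain the lattice generated by $V_0$ with the same finite index.
Fix an arbitrarily small $s>0$ such that no lattice in $\sL$ has a nonzero
point in $(1+s)D_0$ other than the points $\pm v$ with $v \in V_0$. Given
$n=(n_v)_{v \in V}$ and $\eta \ge 0$, let $D(n,\eta)$ consist of the points
$x \in (1+s)D_0$ such that
\begin{align*}
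|\langle n_v,x \rangle| &\le \langle n_v,v \rangle
  &&\text{for } v \in V, \text{ and}\\
|\langle v,x \rangle| &\le (1-\eta)|v|^2
  &&\text{for } v \in V_0 \setminus V.
\end{align*}
We set $n_v=v$ for $v \in V_0 \setminus V$, and write $n^0$ for the choice in
which $n_v=v$ for every $v$. When $(n,\eta)$ is near $(n^0,0)$, the set
$D(n,\eta)$ is a symmetric convex body that depends continuously on $(n,\eta)$.

The body $D_0$ has only one supporting hyperplane at each of the points
$\pm v$, so $|\langle w,v \rangle|<|w|^2$ for distinct $v,w \in V_0$. It
follows that each $v \in V_0$ has a neighborhood, independent of $(n,\eta)$, in
which $D(n,\eta)$ is defined by the inequality indexed by $v$ alone. (Here and
below, we keep $(n,\eta)$ sufficiently close to $(n^0,0)$.) Every lattice in
$\sL$ is admissible for $D(n,\eta)$, and its points on the boundary are
$V_0 \cup (-V_0)$ if $\eta=0$ and $V \cup (-V)$ if $\eta>0$. Our task is to
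choose $n$ as in Lemma~\ref{lemma:tilt} and $\eta>0$ so that $D(n,\eta)$ has no
critical lattices outside $\sL$. This holds for $D(n^0,0)$, because that body
contains $D_0$.

First, we tilt the contacts. Let $n^{j} \to n^0$ be a sequence of choices
provided by Lemma~\ref{lemma:tilt}, and suppose each body $D(n^j,0)$ had a
critical lattice $L_j \notin \sL$. By Lemma~\ref{lemma:compact}, we can assume
that $L_j=(I+A_j)L$ with $L \in \sL$ and $A_j \to 0$. Here $A_j \ne 0$, and
$\det(I+A_j) \le 1$ because $L$ is admissible. For large $j$, the admissibility
of $L_j$ implies that $g_v(A_j) \ge 0$ for all $v \in V_0$, where $g_v$ is
defined using $n^j$, and the positive stress on $V$ then shows that
$\tr A_j \ge 0$. Now apply Lemma~\ref{lemma:second} to $V_0$, taking the
numbers $\omega_v$ to be fixed positive coefficients with
$\sum_{v \in V_0} \omega_v\,vv^{T}=I$ and $c$ to be the least of them. Its
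hypotheses hold for large $j$, and so $\det(I+A_j)>1$, which is a
contradiction. Thus, we can fix $n$ as in Lemma~\ref{lemma:tilt}, arbitrarily
close to $n^0$, such that the critical lattices of $D(n,0)$ are those in $\sL$.
We take it close enough that $|n_v-v| \le \eps$, where $\eps$ is the constant
that Lemma~\ref{lemma:second} assigns to the perfect set $V$.

Second, we shave off the unwanted contacts. Suppose that $\eta_j>0$ tends to
$0$ and each body $D(n,\eta_j)$ has a critical lattice outside $\sL$. As
before, we obtain nonzero matrices $A_j \to 0$ with $\det(I+A_j) \le 1$, with
$g_v(A_j) \ge 0$ for all $v \in V$, and hence with $\tr A_j \ge 0$. This time
we apply Lemma~\ref{lemma:second} to $V$ and its positive stress, and again we
reach a contradiction.

For all small $\eta>0$, the body $D(n,\eta)$ therefore has contact set $V$. It
is flat at each $v \in V$ with normal $n_v$, so Lemma~\ref{lemma:persist}
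applies. Finally, $D_0 \subseteq D(n^0,0) \subseteq (1+s)D_0$, so $D(n,\eta)$
can be made as close to $D_0$ as we like.
\end{proof}

The order of the two steps matters. The stress on $V$ may degenerate as $n$
approaches $n^0$, which is why we keep all the contacts until $n$ has been
fixed.

\section{The permutohedron} \label{section:permutohedron}

In this section, we complete the proof of Theorem~\ref{theorem:main}. We
identify $\R^d$ with the hyperplane in $\R^{d+1}$ on which the coordinates sum
to zero. The lattice $A_d^*$ is the orthogonal projection of $\Z^{d+1}$ to this
hyperplane. For each nonempty, proper subset $S \subset \{1,\dots,d+1\}$, let
$v_S$ be the projection of the indicator vector of $S$. Then $v_{S^c}=-v_S$ and
\begin{equation} \label{eq:inner}
\langle v_S,v_T \rangle=|S \cap T|-\frac{|S|\,|T|}{d+1}.
\end{equation}
The Voronoi cell of $A_d^*$ is the permutohedron
\[
\Pi=\big\{x : \langle x,v_S \rangle \le |v_S|^2/2 \text{ for all } S\big\}.
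\]
It has one facet for each $S$, and two facets meet in a \emph{ridge} (that is,
a face of dimension $d-2$) only if one of the two subsets contains the other.
See Conway and Sloane~\cite[Chapter~21]{SPLAG} and
Ziegler~\cite[Example~0.10]{Z} for these facts. By \eqref{eq:inner}, the outer
normals of two such facets have positive inner product, so all the dihedral
angles of $\Pi$ are obtuse.

\begin{lemma} \label{lemma:unique}
The only critical lattice of $2\Pi$ is $A_d^*$. Its points on the boundary are
the vectors $v_S$, and $2\Pi$ is flat at $v_S$ with normal $v_S$.
\end{lemma}

\begin{proof}
Let $x \in A_d^*$ be the projection of a nonconstant vector $a \in \Z^{d+1}$,
and let $S$ be the set of positions at which $a$ is largest. Then
\[
\langle x,v_S \rangle
=|v_S|^2\bigg(\frac{1}{|S|}\sum_{i \in S} a_i
  -\frac{1}{|S^c|}\sum_{i \notin S} a_i\bigg) \ge |v_S|^2,
\]
with equality only if $x=v_S$. Conversely, $\langle v_S,v_T \rangle$ is the sum
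of the coordinates of $v_T$ indexed by $S$, which is strictly less than
$|v_T|^2$ unless $S=T$. This proves the assertions about the boundary.

Because $\Pi$ tiles space with the lattice $A_d^*$, every critical lattice $L$
of $2\Pi$ must also give a tiling by translates of $\Pi$. Let $F$ be a facet of
$\Pi$. It is covered by other tiles, so for some $t \in L$ it overlaps the
facet $F'=t-F$ of $\Pi+t$ in a set of dimension $d-1$. We claim that $F'=F$.

If not, then neither facet contains the other, since they have the same volume,
and so the relative boundary of $F'$ passes through the relative interior of
$F$. Choose a point $x$ in their intersection that lies on no face of dimension
less than $d-2$ of any tile. In a small ball centered at $x$, each tile through
$x$ occupies either half the volume, if $x$ is interior to one of its facets,
or a fraction strictly between $1/4$ and $1/2$, if $x$ lies on one of its
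ridges. The tile $\Pi$ is of the first kind and $\Pi+t$ is of the second. They
leave a fraction strictly between $0$ and $1/4$, which the other tiles cannot
fill.

Thus, $F=t-F$, and $t$ is twice the centroid of $F$. In particular, $t$ does
not depend on $L$. If $F$ is the facet indexed by $S$, then taking $L=A_d^*$
shows that $t=v_S$, because no other point of $A_d^*$ lies on $2F$. The vectors
$v_S$ generate $A_d^*$, so $L$ contains $A_d^*$, and the two lattices have the
same determinant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Lemma~\ref{lemma:unique}, the body $2\Pi$ has contact set
\[
V_0=\big\{v_S : \emptyset \ne S \subseteq \{1,\dots,d\}\big\}.
\]
In the basis $v_{\{1\}},\dots,v_{\{d\}}$, these are the $2^d-1$ nonzero vectors
with coordinates $0$ and $1$. They include the basis vectors and their pairwise
sums, so $V_0$ is perfect. The matrix $\sum_{v \in V_0} vv^{T}$ commutes with
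the permutations of the $d+1$ coordinates, which act irreducibly on the
hyperplane. It is therefore a multiple of $I$, and $V_0$ is eutactic.

A subspace $U$ of dimension $r$ projects injectively onto some $r$ of the $d$
coordinates, so it contains at most $2^r-1$ points of $V_0$. By
Lemma~\ref{lemma:rank},
\[
\rho(V_0) \ge \min_{0 \le r \le d} \big(2^d-2^r+dr\big)=\min(2^d-1,\,d^2),
\]
where the minimum occurs at an endpoint by concavity.
Proposition~\ref{prop:remove} now shows that every value listed in the theorem
is robust, and we dealt with the other values in
Section~\ref{section:critical}.
\end{proof}

\section{Bodies near the ball} \label{section:ball}

The ball is nowhere flat, but we can make it flat at the contact points by
adding material that does not interfere with the packing. Modifications of the
ball that leave its critical determinant unchanged were studied by
Kallus~\cite{K}, in connection with Ulam's packing conjecture.

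\begin{proof}[Proof of Theorem~\ref{theorem:ball}]
Let $B^d$ be the unit ball. Among its critical lattices, choose one with as few
unit vectors as possible, and let $V_0$ contain one of these vectors from each
opposite pair. Voronoi~\cite{V} proved that the minimal vectors of a locally
densest lattice packing of balls are perfect and eutactic, so $V_0$ has both
properties.

Let $\sL$ be the set of critical lattices of $B^d$ whose unit vectors all lie
in $V_0 \cup (-V_0)$. By minimality, each of them contains all of $V_0$, and
hence $\sL$ is finite. Let $h>0$ be small enough that these lattices have no
vectors with length in $(1,1+h]$, and let
\[
D_h=\big\{x \in (1+h)B^d : |\langle x,v \rangle| \le 1
  \text{ for all } v \in V_0\big\}.
\]
This body contains $B^d$, and the lattices in $\sL$ are admissible for it.
Thus, every critical lattice of $D_h$ is critical for $B^d$. It must moreover
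belong to $\sL$, since all the unit vectors outside $V_0 \cup (-V_0)$ are
interior to $D_h$. Therefore $D_h$ has contact set $V_0$, and it is flat at
each $v \in V_0$ with normal $v$. Applying Proposition~\ref{prop:remove} and
letting $h \to 0$, we find that $2k$ is robust at the ball whenever
$d(d+1)/2 \le k \le \rho(V_0)$. This range always includes $d(d+1)/2$.

When $d \le 8$ or $d=24$, the densest lattice packing of balls is unique up to
similarity: it is $A_2$, $A_3$, $D_4$, $D_5$, $E_6$, $E_7$, $E_8$ or the Leech
lattice (see Blichfeldt~\cite{Bl}, Vet\v{c}inkin~\cite{Vet} and Cohn and
Kumar~\cite{CK}). In each case the automorphism group acts irreducibly, so
\[
\sum_{v \in V_0} vv^{T}=\frac{|V_0|}{d}\,I.
\]
Taking the inner product with the orthogonal projection onto a subspace $U$ of
dimension $r$ shows that $|V_0 \cap U| \le r|V_0|/d$. Hence
\[
|V_0 \setminus U|+dr
\ge \Big(1-\frac{r}{d}\Big)|V_0|+\frac{r}{d}\,d^2
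\ge \min\big(|V_0|,d^2\big),
\]
and Lemma~\ref{lemma:rank} gives $2\rho(V_0) \ge \min(\kappa_d,2d^2)$. No other
values are robust at the ball, by Theorem~\ref{theorem:main} and because
Lemma~\ref{lemma:compact} bounds the kissing number by $\kappa_d$ for all
bodies sufficiently close to the ball.
\end{proof}

\section{Open problems}

Theorem~\ref{theorem:main} says which values occur, but not how common they
are. For a natural random model, such as a polytope with many independently
chosen facets, does the kissing number of the densest lattice packing
concentrate as $d \to \infty$? If so, where in the interval from $d^2$ to
$2d^2$ does it lie?

One can also maximize the kissing number over all the lattice packings of a
body, rather than just the densest ones. The proof of
Proposition~\ref{prop:upper} bounds this maximum by $2d^2$ for a dense set of
bodies, and Theorem~\ref{theorem:main} shows that it is at least $2d^2$ on an
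open set when $d \ge 5$. We do not know how small it can be. In particular, does
every convex body have some lattice packing with kissing number at least
$(2-o(1))d^2$?

Finally, we would like to know whether $2d^2$ is robust at the ball in all high
dimensions. By Lemma~\ref{lemma:compact}, a proof would show that some densest
lattice packing of balls has kissing number at least $2d^2$, so it would
require new information about sphere packings themselves.

\end{document}
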